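\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\boldsymbol{1}}

\title{A short proof of the satisfiability threshold for random uniquely extendable constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Morrison showed that random $k$-ary uniquely extendable constraints have the same satisfiability threshold as $k$-XORSAT, provided that the constraint functions satisfy a reducibility or symmetry condition. Their proof turns the constraints into equations over an abelian group and then appeals to the rank of sparse random matrices. We give a short counting proof that needs neither step. It rests on two known facts about random hypergraphs and one elementary entropy estimate. The proof never uses reducibility or symmetry, so it applies to every distribution of constraint functions without a constant solution. In particular, it confirms a conjecture of Connamacher and Molloy.
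\end{abstract}

\section{Introduction}

A constraint satisfaction problem (CSP) asks for an assignment of spins to $n$ variables that meets $m$ given constraints. When the constraints are drawn at random, one expects solutions to exist up to a critical value of $m/n$, the satisfiability threshold, and not beyond it. Random $k$-XORSAT was among the first problems for which this value was found exactly. Dubois and Mandler~\cite{DM} treated $k=3$, and the general case is due to Dietzfelbinger et al.~\cite{DGMMPR} and Pittel and Sorkin~\cite{PS}. For $k\ge3$ the threshold is $d_k/k$, where
\begin{align*}
\rho_{k,d}&=\sup\{z\in[0,1]: z=1-\exp(-dz^{k-1})\},\\
d_k&=\inf\{d>0:\rho_{k,d}-d\rho_{k,d}^{k-1}+(1-1/k)d\rho_{k,d}^k<0\}.
\end{align*}
Ayre, Coja-Oghlan, Gao and M\"uller~\cite{ACGM} obtained the same value for linear equations over any finite field. Connamacher and Molloy~\cite{CM} had earlier proposed that the following property alone accounts for it. Throughout, $k\ge 3$ and $r\ge2$ are fixed and $\Omega$ is a set of $r$ spins.

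\begin{definition}
A function $\psi:\Omega^k\to\{0,1\}$ is uniquely extendable (UE) if, whenever spins are given to any $k-1$ of its arguments, exactly one spin for the remaining argument makes $\psi$ equal to $1$. We write $\sigma\models\psi$ for $\psi(\sigma)=1$, and $\Lambda_{k,r}$ for the set of UE functions.
\end{definition}

Connamacher and Molloy conjectured that the threshold is still $d_k/k$ when the constraint functions are drawn uniformly from $\Lambda_{k,r}$, and they proved this for $(k,r)=(3,4)$; see also~\cite{GF}. Gao and Morrison~\cite{GM} introduced the following more general model.

\begin{definition}
Let $\pi$ be a distribution on $\Lambda_{k,r}$. The random instance $H_n(\pi,k,m)$ has a set $V_n$ of $n$ variables and $m$ independent constraints. Constraint $a$ consists of a function $\psi_a$ with law $\pi$ and an independent, uniformly random tuple $(\partial_{a,1},\ldots,\partial_{a,k})$ of distinct variables. A solution is a map $x:V_n\to\Omega$ with $x(\partial_{a,1})\cdots x(\partial_{a,k})\models\psi_a$ for all $a$.
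\end{definition}

We say that $\supp(\pi)$ has a \emph{constant solution} if, for some spin $\sigma$, the string $\sigma^k$ satisfies every $\psi\in\supp(\pi)$. In that case every instance is satisfiable. As usual, a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

\subsection{Main results}

Call $\Psi\subseteq\Lambda_{k,r}$ \emph{reducible} if $\sigma\eta\models\psi$, $\sigma'\eta\models\psi$ and $\sigma\eta'\models\psi'$ together imply $\sigma'\eta'\models\psi'$, for all $\psi,\psi'\in\Psi$, all strings $\sigma,\sigma'$ of a common length $i<k$, and all strings $\eta,\eta'$ of length $k-i$. Let $f_\psi:\Omega^{k-1}\to\Omega$ give the last spin of a string satisfying $\psi$ in terms of the others. The main theorem of~\cite{GM} reads as follows.

\begin{theorem}[Gao and Morrison~\cite{GM}]\label{thm:GM}
Assume that $\supp(\pi)$ has no constant solution, and that either
\begin{itemize}
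\item $k\ge4$ and $\supp(\pi)$ is reducible; or
\item $k=3$ and $f_{\psi_0}(f_{\psi_1}(\sigma_1,\sigma_2),f_{\psi_2}(\sigma_3,\sigma_4))$ is symmetric in $\sigma_1,\ldots,\sigma_4$ for all $\psi_0,\psi_1,\psi_2\in\supp(\pi)$.
\end{itemize}
Then, for every $\eps>0$, $H_n(\pi,k,m)$ is a.a.s.\ satisfiable if $m<(d_k/k-\eps)n$ and a.a.s.\ unsatisfiable if $m>(d_k/k+\eps)n$.
\end{theorem}

The proof in~\cite{GM} first classifies the admissible constraint functions as equations over an abelian group. It then solves these equations using the rank theorem of~\cite{ACGM}. We find that the argument becomes shorter if the algebraic structure is ignored altogether. Theorem~\ref{thm:GM} is a special case of the following.

\begin{theorem}\label{thm:main}
Let $\pi$ be any distribution on $\Lambda_{k,r}$ and let $\eps>0$. Let $Z$ be the number of solutions of $H_n(\pi,k,m)$.
\begin{enumerate}[(a)]
\item If $m<(d_k/k-\eps)n$, then $Z/r^{n-m}\to1$ in probability.
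\item If $m>(d_k/k+\eps)n$ and $\supp(\pi)$ has no constant solution, then a.a.s.\ $Z=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The classification theorems in~\cite{GM} also assume that each $\psi$ is invariant under permutations of its arguments, although this assumption is not listed in their statement of Theorem~\ref{thm:GM}. Our proof covers the statement with or without it.
\item The full set $\Lambda_{k,r}$ has no constant solution: identify $\Omega$ with $\mathbb Z_r$ and consider the equations $\sum_i\sigma_i=0$ and $\sum_i\sigma_i=1$. So Theorem~\ref{thm:main} proves the conjecture of Connamacher and Molloy. It also covers equations $\sigma_1\cdots\sigma_k=b$ over non-abelian groups, a case conjectured in~\cite{GM}.
\end{enumerate}
\end{remark}

\subsection{An overview of the proofs}\label{sec:overview}

For part (a) it is convenient to allow repeated variables. Let $H^*_t$ consist of the first $t$ of a sequence of random constraints generated as before, except that all the $\partial_{a,i}$ are independent and uniform in $V_n$. For $S\subseteq V_n$, let $e(S)$ count the constraints with all their variables in $S$. Let $\deg(v)$ count the occurrences of the variable $v$.

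We quote two results, both of which concern only the underlying hypergraph. The first is the orientability threshold of~\cite{DGMMPR,FP,FM}, in the form given in~\cite[Theorem 2.2]{FPS}. The constant called $c_k^*$ there is $d_k/k$.

\begin{theorem}[Fountoulakis, Panagiotou and Steger~\cite{FPS}]\label{thm:density}
For every $\eps>0$ there is $\gamma\in(0,1)$ such that, if $m<(d_k/k-\eps)n$, then a.a.s.\ $H^*_m$ satisfies $e(S)\le\gamma|S|$ for all $S\subseteq V_n$.
\end{theorem}

The second describes the \emph{$2$-core}. This is what remains after repeatedly deleting a variable that lies in at most one constraint, together with that constraint if there is one.

\begin{theorem}[Molloy~\cite{Molloy}; see also~\cite{DGMMPR}]\label{thm:core}
Let $d_k^\star=\inf\{d:\rho_{k,d}>0\}$. For fixed $d>d_k^\star$, the $2$-core of $H_n(\pi,k,\lfloor dn/k\rfloor)$ a.a.s.\ has $(\alpha(d)+o(1))n$ variables and $(\beta(d)+o(1))n$ constraints, where
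\[
\alpha(d)=\rho_{k,d}-d\rho_{k,d}^{k-1}+d\rho_{k,d}^k,\qquad \beta(d)=d\rho_{k,d}^k/k.
\]
These functions are positive and continuous on $(d_k^\star,\infty)$. Moreover $d_k>d_k^\star$ and $\alpha(d_k)=\beta(d_k)$.
\end{theorem}

Sparsity by itself does not give a solution. For instance, four XOR equations on the triples $123$, $145$, $246$, $356$ have $e(S)\le2|S|/3$ for all $S$, but they are inconsistent if their right-hand sides sum to $1$. Our task is to pass from sparsity to satisfiability using the randomness of the instance.

Until the end of Section~\ref{sec:a}, fix $\eps>0$, assume $m<(d_k/k-\eps)n$, and take $\gamma$ from Theorem~\ref{thm:density}. Put $T=\lceil\log\log n\rceil$. Call an instance \emph{good} if
\begin{equation}\label{eq:good}
e(S)\le\gamma|S|\quad\text{for all }S\subseteq V_n,\qquad\text{and}\qquad \sum_{v\in V_n}\exp(\deg(v))\le n\sqrt T .
\end{equation}
Let $\cG_t$ be the event that $H_t^*$ is good. Then $\cG_m\subseteq\cG_t$ for $t\le m$. The degrees in $H_m^*$ are binomial with bounded mean, so $\ex\exp(\deg(v))=O(1)$. Hence $\cG_m$ holds a.a.s., by Theorem~\ref{thm:density} and Markov's inequality.

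The \emph{type} of a string or an assignment is the empirical distribution of its spins. For a distribution $\mu$ on $\Omega$, let $h(\mu)$ be its entropy with natural logarithms, and put
\[
D(\mu)=\log r-h(\mu)\in[0,\log r],\qquad b(\mu)=\max_{\sigma\in\Omega}|\mu(\sigma)-1/r|.
\]
We use three textbook facts~\cite[Chapter 11]{CT}. Strings of length $N$ have at most $(N+1)^r$ types. The number of strings of any one type $\mu$ lies between $(N+1)^{-r}\exp(Nh(\mu))$ and $\exp(Nh(\mu))$. Finally, $D(\mu)\ge2b(\mu)^2$ by Pinsker's inequality.

The main step is a first moment bound on good instances.

\begin{theorem}\label{thm:moment}
Let $Z_t(\tau)$ be the number of solutions of $H^*_t$ of type $\tau$. Uniformly in $t\le m$ and $\tau$,
\[
\ex\big[\one_{\cG_t}Z_t(\tau)\big]\le r^{n-t}\exp\big(-(1-\gamma)nD(\tau)+o(n)\big).
\]
\end{theorem}

The idea is to match each constraint to one of its variables and then permute the matched variables at random. By unique extendability, every matched position must receive one prescribed spin. The probability of this cancels the entropy of the $t$ matched variables, leaving $r^{n-t}$. However, conditioning on a matching could destroy the randomness we need. We therefore compute an approximate fractional matching by a local rule, and allow only permutations that leave the run of this rule unchanged.

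No separate second moment calculation is needed, because a pair of solutions is a solution of a UE instance with spin set $\Omega^2$. Applying the same bounds to $\Omega$ and to $\Omega^2$ shows that each new constraint divides the number of solutions by almost exactly $r$. This gives part (a), and part (b) follows from (a) by sprinkling.

Several ingredients come from earlier work. The closest in spirit is the proof of the XORSAT threshold by Coja-Oghlan, Kang, Krieg and Rolvien~\cite{CKKR}, which combines message passing with a conditioned moment computation. Resampling a graph given its local structure is the idea behind the coloured configuration model of Bordenave and Caputo~\cite{BC}, and related entropy counts appear in~\cite{BS}. For linear systems, the link between rank and matchings is known from~\cite{DGMMPR,CEGHR}. Our local rule is a version of the Frank--Wolfe iteration for densest subgraphs~\cite{DCS}. Perkins and Xu~\cite{PX}, among others, have tracked the number of solutions one constraint at a time with a martingale. The sprinkling argument for part (b) is that of Gao and Morrison~\cite[Section 2]{GM}.

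We prove Theorem~\ref{thm:moment} in Section~\ref{sec:moment} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Proof of Theorem~\ref{thm:moment}}\label{sec:moment}

Condition on $\psi_1,\ldots,\psi_t$. Call the pairs $s=(a,i)\in[t]\times[k]$ \emph{slots}. The instance is now given by a uniformly random map $\partial$ from the slots to $V_n$.

Given $\partial$, run the following rule for $T$ rounds. Let $\ell_j(v)$ be the number of times the variable $v$ has been selected in rounds $1,\ldots,j$, so $\ell_0=0$. In round $j$, all constraints act simultaneously. Each selects the first of its slots $s$ that minimises $\ell_{j-1}(\partial_s)$, and this counts as one selection of $\partial_s$. The \emph{load} of $v$ is $w(v)=\ell_T(v)/T$. Note that $\sum_vw(v)=t$.

The \emph{colour} of a slot $s$ consists of the sequence $(\ell_1(\partial_s),\ldots,\ell_T(\partial_s))$ and the set of rounds in which $s$ is selected. A \emph{shuffle} of $\partial$ is a map $\partial\circ\varphi$, where $\varphi$ is a permutation of the slots that preserves colours.

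\begin{claim}\label{claim:shuffle}
Every shuffle of $\partial$ gives each slot the same colour as $\partial$ does.
\end{claim}

\begin{claim}\label{claim:load}
If $\partial$ is good, then $\sum_v(w(v)-\gamma)_+\le nT^{-1/4}$, where $z_+=\max\{z,0\}$.
\end{claim}

We first deduce the theorem from the claims. By Claim~\ref{claim:shuffle}, being a shuffle of one another is an equivalence relation on maps. A uniform member of the equivalence class of $\partial$ is obtained by permuting each colour class uniformly and independently. So it suffices to fix a good $\partial$ and bound the expected number of solutions of type $\tau$ of a random shuffle of $\partial$.

By~\eqref{eq:good}, all degrees are at most $2\log n$. The number $K$ of colour classes therefore satisfies
\[
K\le2^T(2T\log n+1)^T=n^{o(1)}.
\]
For a colour class $C$, let $w_C$ be the fraction of the rounds in which its slots are selected.

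Fix an assignment $x$, and let $\mu_C$ be the type of the string $(x(\partial_s))_{s\in C}$. After the shuffle, the strings on the different classes are independent, and the string on $C$ is uniform among those of type $\mu_C$. Now fix a round $j$. The slots selected in round $j$ form a union of colour classes and include exactly one slot of each constraint. Reveal the strings on all other classes. By unique extendability, only one way of filling the selected slots satisfies all the constraints. Hence
\[
\pr[x\text{ is a solution}]\le\prod_{C\text{ selected in round }j}(|C|+1)^r\exp(-|C|h(\mu_C)).
\]
Taking the geometric mean over the $T$ rounds, and using $K\log n=o(n)$, we get
\begin{equation}\label{eq:one}
\pr[x\text{ is a solution}]\le\exp\Big(-\sum_Cw_C|C|h(\mu_C)+o(n)\Big).
\end{equation}

Group the assignments of type $\tau$ according to the list $(\mu_C)_C$. There are at most $(kt+1)^{rK}=\exp(o(n))$ groups, so it suffices to treat one group $\cX$. Let $\lambda_v$ be the law of $x(v)$ when $x$ is uniform in $\cX$. Then $\mu_C$ is the average of $\lambda_{\partial_s}$ over $s\in C$, and $\tau$ is the average of $\lambda_v$ over $v\in V_n$. Subadditivity and concavity of entropy give
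\[
\log|\cX|\le\sum_vh(\lambda_v),\qquad
\sum_Cw_C|C|h(\mu_C)\ge\sum_Cw_C\sum_{s\in C}h(\lambda_{\partial_s})=\sum_vw(v)h(\lambda_v),
\]
and also $\sum_vD(\lambda_v)\ge nD(\tau)$. By~\eqref{eq:one}, the logarithm of the expected number of solutions in $\cX$ is therefore at most $o(n)$ plus
\begin{align*}
\sum_v(1-w(v))h(\lambda_v)
&=(n-t)\log r-(1-\gamma)\sum_vD(\lambda_v)+\sum_v(w(v)-\gamma)D(\lambda_v)\\
&\le(n-t)\log r-(1-\gamma)nD(\tau)+nT^{-1/4}\log r,
\end{align*}
where the last step uses Claim~\ref{claim:load}. Since $T\to\infty$, the theorem follows once the two claims are proved.

\begin{proof}[Proof of Claim~\ref{claim:shuffle}]
Let $\partial'=\partial\circ\varphi$ be a shuffle, with counts $\ell'_j$. Suppose that $\ell'_{j-1}=\ell_{j-1}$, as holds for $j=1$. Since $s$ and $\varphi(s)$ have the same colour under $\partial$,
\[
\ell'_{j-1}(\partial'_s)=\ell_{j-1}(\partial_{\varphi(s)})=\ell_{j-1}(\partial_s)\qquad\text{for every slot }s.
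\]
So the two runs select the same set of slots in round $j$. This set is invariant under $\varphi$, so each variable occupies equally many of its slots under $\partial$ and under $\partial'$. Thus $\ell'_j=\ell_j$. By induction, the selected slots agree in every round and $\ell'_j(\partial'_s)=\ell_j(\partial_s)$ for all $j$ and $s$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:load}]
Put $u_j(v)=(\ell_j(v)-\gamma j)_+$. Fix $j<T$ and let $c(v)=\ell_{j+1}(v)-\ell_j(v)\in[0,\deg(v)]$. In round $j+1$ each constraint selects a variable that minimises $\ell_j$, and hence also $u_j$. By~\eqref{eq:good},
\[
\sum_vu_j(v)c(v)=\sum_{a=1}^t\min_{i\in[k]}u_j(\partial_{a,i})=\int_0^\infty e(\{v:u_j(v)>z\})\,dz\le\gamma\sum_vu_j(v).
\]
We also have $u_{j+1}(v)\le|u_j(v)+c(v)-\gamma|$. Square this and sum over $v$. The cross term is at most $0$ by the last display, and $(c(v)-\gamma)^2\le\exp(\deg(v))$. So
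\[
\sum_vu_{j+1}(v)^2\le\sum_vu_j(v)^2+n\sqrt T.
\]
Hence $\sum_vu_T(v)^2\le nT^{3/2}$, and Cauchy--Schwarz gives $\sum_vu_T(v)\le nT^{3/4}$. Dividing by $T$ proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Proof of part (a)}\label{sec:a}

The event that no constraint of $H_m^*$ repeats a variable has probability $(1-O(1/n))^m=\Omega(1)$. Conditioned on this event, $H_m^*$ is distributed as $H_n(\pi,k,m)$. It is therefore enough to prove (a) for $H_m^*$.

Let $\Sigma_t$ be the set of solutions of $H_t^*$. For an assignment $x$ of type $\tau$, write $b(x)=b(\tau)$. Let $p(x)$ be the probability that $x$ satisfies a single random constraint.

\begin{lemma}\label{lem:p}
Every assignment $x$ satisfies $|rp(x)-1|\le r^kb(x)^3$.
\end{lemma}

\begin{proof}
Write the type of $x$ as $1/r+\delta$, where $\sum_{\sigma\in\Omega}\delta(\sigma)=0$. Given that the constraint function is $\psi$, the probability that $x$ satisfies the constraint is
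\[
\sum_{\sigma\models\psi}\prod_{i=1}^k\Big(\frac1r+\delta(\sigma_i)\Big)=\sum_{I\subseteq[k]}r^{|I|-k}\sum_{\sigma\models\psi}\prod_{i\in I}\delta(\sigma_i).
\]
If $I\ne[k]$, then $(\sigma_i)_{i\in I}$ takes every value equally often as $\sigma$ runs over the $r^{k-1}$ strings satisfying $\psi$. So the term $I=\emptyset$ equals $1/r$, and the terms with $0<|I|<k$ vanish. The term $I=[k]$ has absolute value at most $r^{k-1}b(x)^k\le r^{k-1}b(x)^3$.
\end{proof}

\begin{lemma}\label{lem:bias}
Uniformly in $t\le m$,
\[
\ex\Big[\one_{\cG_t}\sum_{x\in\Sigma_t}b(x)^3\Big]=O(n^{-6/5}r^{n-t}).
\]
\end{lemma}

\begin{proof}
Let $A=r^kd_k/k$. By Lemma~\ref{lem:p}, $\pr[x\in\Sigma_t]=p(x)^t\le r^{-t}\exp(Anb(x)^3)$. So the assignments with $b(x)\le n^{-2/5}$ contribute $O(n^{-6/5}r^{n-t})$. The others have at most $(n+1)^r$ types $\tau$, which we treat one at a time.

If $n^{-2/5}<b(\tau)\le1/A$, then there are at most $r^n\exp(-2nb(\tau)^2)$ assignments of type $\tau$, and each is a solution with probability at most $r^{-t}\exp(nb(\tau)^2)$. Such a type contributes at most $r^{n-t}\exp(-n^{1/5})$. If $b(\tau)>1/A$, then $D(\tau)\ge2/A^2$, and by Theorem~\ref{thm:moment} the type contributes at most $r^{n-t}\exp(-\Omega(n))$.
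\end{proof}

For $\psi\in\Lambda_{k,r}$, the function $((\sigma_1,\sigma'_1),\ldots,(\sigma_k,\sigma'_k))\mapsto\psi(\sigma)\psi(\sigma')$ is UE over $\Omega^2$. Making this replacement in every constraint of $H_t^*$ gives a random instance of the same kind with $r^2$ spins. Its solution set is $\Sigma_t\times\Sigma_t$, and the event $\cG_t$ is unchanged. So both lemmas hold for pairs $(x,y)$ of assignments, with $r^2$ in place of $r$. Write $p(x,y)$ and $b(x,y)$ for the corresponding quantities. The types of $x$ and $y$ are the marginals of the type of $(x,y)$, so $b(x),b(y)\le r\,b(x,y)$.

Now let $W_t=r^{t-n}|\Sigma_t|$, so that $W_0=1$. Let $\cF_t$ be the $\sigma$-field generated by $H_t^*$. For $0\le t<m$ put
\[
Y_t=\one_{\cG_t}(W_{t+1}-W_t)=\one_{\cG_t}r^{t-n}\sum_{x\in\Sigma_t}\big(r\one_{\{x\text{ satisfies constraint }t+1\}}-1\big),\qquad \bar Y_t=\ex[Y_t\mid\cF_t].
\]
Then
\begin{align*}
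\bar Y_t&=\one_{\cG_t}r^{t-n}\sum_{x\in\Sigma_t}(rp(x)-1),\\
\ex[Y_t^2\mid\cF_t]&=\one_{\cG_t}r^{2(t-n)}\sum_{x,y\in\Sigma_t}\big((r^2p(x,y)-1)-(rp(x)-1)-(rp(y)-1)\big).
\end{align*}
By Lemma~\ref{lem:p}, the summands are $O(b(x)^3)$ and $O(b(x,y)^3)$ respectively. Lemma~\ref{lem:bias}, applied to $\Omega$ and to $\Omega^2$, gives $\ex|\bar Y_t|=O(n^{-6/5})$ and $\ex Y_t^2=O(n^{-6/5})$. The martingale differences $Y_t-\bar Y_t$ are orthogonal, so
\[
\ex\Big|\sum_{t<m}Y_t\Big|\le\sum_{t<m}\ex|\bar Y_t|+\Big(\sum_{t<m}\ex Y_t^2\Big)^{1/2}=O(n^{-1/10}).
\]
On the event $\cG_m$, which holds a.a.s., we have $\sum_{t<m}Y_t=W_m-1$. Hence $W_m\to1$ in probability. \qed

\subsection{Proof of part (b)}

With $\alpha$ and $\beta$ as in Theorem~\ref{thm:core}, put
\[
\nu=\frac{\alpha(d_k)}2,\qquad \kappa=\frac12\Big(\frac\nu r\Big)^k\min_{\psi\in\supp(\pi)}\pi(\psi).
\]
Choose $d\in(d_k^\star,d_k)$ so close to $d_k$ that $\alpha(d)>\nu$ and $(\alpha(d)-\beta(d))\log r<\kappa\eps/2$. Let $H'$ consist of the first $t=\lfloor dn/k\rfloor$ constraints of $H_n(\pi,k,m)$, and let its $2$-core have $n^*$ variables and $m^*$ constraints. By part (a) and Theorem~\ref{thm:core}, a.a.s.\ $H'$ has at most $2r^{n-t}$ solutions, $n^*\ge\nu n$, and $r^{n^*-m^*}\le\exp(\kappa\eps n/2)$. Condition on such an $H'$.

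Undo the deletions that produced the $2$-core. A variable deleted alone can take any of $r$ spins, and a variable deleted with a constraint has exactly one admissible spin. So every solution of the $2$-core extends to exactly $r^{(n-n^*)-(t-m^*)}$ solutions of $H'$. It follows that the $2$-core has at most $2r^{n^*-m^*}\le2\exp(\kappa\eps n/2)$ solutions.

Fix one of them, $x$. It gives some spin $\sigma$ to at least $\nu n/r$ variables. As there is no constant solution, $\sigma^k$ violates some $\psi\in\supp(\pi)$. There are at least $\eps n$ constraints outside $H'$. For large $n$, each of them independently has probability at least $\kappa$ of using the function $\psi$ on $k$ of these variables, and then no extension of $x$ satisfies it. By the union bound, $H_n(\pi,k,m)$ has a solution with conditional probability at most
\[
2\exp(\kappa\eps n/2)(1-\kappa)^{\eps n}=o(1).
\]
This completes the proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:GM}. \qed

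\end{document}
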